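\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}

\title[Irreducible $*$-representations for an arbitrary graph]
{On finite-dimensionality of irreducible $*$-representations for an
arbitrary graph and character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuples of self-adjoint operators with prescribed finite spectra and
scalar sum are governed by a $*$-algebra attached to a star-shaped graph
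and a character on it. For every such graph we find all characters for
which each irreducible $*$-representation is finite-dimensional. Viewed
as a real dimension vector, the character must be a positive combination
of real and isotropic Schur roots without generic extensions. For these
characters the dimensions are bounded, and for all others there is a
factor representation of type $\mathrm{II}_1$. The same holds for the
moment map relation of any quiver without oriented cycles. We also
determine the characters for which a $*$-representation exists.
\end{abstract}
\maketitle

\section*{Introduction}
Consider self-adjoint operators $A_1,\dots,A_n$ in a Hilbert space $H$
subject to
\begin{equation}\label{eq:sum}
A_1+\dots+A_n=\lambda I,\qquad
\spec A_l\subset\{0=\alpha_0^{(l)}<\alpha_1^{(l)}<\dots<\alpha_{k_l}^{(l)}\},
\end{equation}
where $\lambda>0$. These data are recorded on a star-shaped graph
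$\Gamma$. Its root carries $\lambda$, and its $l$-th branch carries
$\alpha_1^{(l)},\dots,\alpha_{k_l}^{(l)}$, the last number being next to
the root. The collection $\chi=(\alpha_j^{(l)})$ is called a character.
In the notation of \cite{ost05a}, the solutions of \eqref{eq:sum} are
the $*$-representations of
\[
\mathcal A_{\Gamma,\chi,\lambda}=\mathbb C\Bigl\langle a_l=a_l^*,\
l=1,\dots,n\Bigm|\prod_{j=0}^{k_l}(a_l-\alpha_j^{(l)})=0,\
\sum_{l=1}^n a_l=\lambda\Bigr\rangle .
\]

For a Dynkin graph this algebra has finite dimension; see \cite{kps05}
for its representations. For an extended Dynkin graph, Ostrovskyi
\cite{ost05a} proved that every irreducible $*$-representation is
finite-dimensional, whatever $\chi$ and $\lambda$ are.

The list of graphs in this theorem cannot be enlarged: each of the
remaining graphs has \emph{some} $(\chi,\lambda)$ with an
infinite-dimensional irreducible $*$-representation
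\cite{ost05b,aos07}. More precise information on these graphs has been
available for particular families of characters. For sums of $n$
projections, the admissible $\lambda$ were found in \cite{krs02}, and
the type~I property, nuclearity and exactness were studied in
\cite{shu09}. Recently the analogous $C^*$-algebras for arbitrary
quivers without oriented cycles were considered in \cite{hkkp26}, where
their invariance under reflection functors is proved.

In Section~5 we settle the question of finite-dimensionality for
\emph{every} graph and \emph{every} real $(\chi,\lambda)$. Orient
$\Gamma$ towards the root and regard $d=(\chi,\lambda)$ itself as a
dimension vector with real entries. We prove that all irreducible
$*$-representations are finite-dimensional if and only if
\[
d=c_1\beta_1+\dots+c_r\beta_r,\qquad c_j>0,\qquad
\ext(\beta_i,\beta_j)=0\ \text{ for all } i,j,
\]
for some Schur roots $\beta_j$. We call such $d$ tame. For tame $d$ the
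dimensions are bounded. For any other $d$ there is a solution of
\eqref{eq:sum} which generates a factor of type $\mathrm{II}_1$. As a
corollary we find all $(\chi,\lambda)$ for which \eqref{eq:sum} has a
solution.

Tame vectors are introduced in Section~1. On an extended Dynkin graph
every vector is tame, so the theorem of \cite{ost05a} is a special case.
Section~2 gives a sufficient condition for tameness in terms of stable
modules. In Section~3 we derive a polynomial identity from tameness, and
in Section~4 we show that the condition of Section~2 holds whenever
there is no $\mathrm{II}_1$ factor representation.

Descent to a smaller graph and polynomial identities are already the two
ingredients of \cite{ost05a}. Our descent uses perpendicular categories
\cite{gl91,sch91} in place of Coxeter functors. It leaves the class of
stars, so we work with arbitrary quivers. Its compatibility with
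deformed preprojective algebras is due to Crawley-Boevey \cite{cb99},
and was applied to finite-dimensional simple modules in \cite{cbhu18}.
The closest results on finite-dimensional modules are those of Paquette
and Weyman \cite{pw16} on the weight of an isotropic Schur root, and of
Asai \cite{asa21} on real weights. The word ``tame'' is borrowed from
\cite{df15}.

\section{Tame vectors on a graph}
Let $Q$ be a finite quiver without oriented cycles, with vertex set
$Q_0$ and arrows $a\colon ta\to ha$. For $u,v\in\mathbb R^{Q_0}$ put
\[
\langle u,v\rangle=\sum_iu_iv_i-\sum_au_{ta}v_{ha},\qquad
q(u)=\langle u,u\rangle,\qquad |u|=\sum_i|u_i|.
\]
A \emph{module} is a finite-dimensional complex representation $M$ of
$Q$, and $[M]$ is its dimension vector. The modules of dimension $v$
form an affine space $\Rep(v)$, and ``generic'' refers to a sufficiently
small nonempty Zariski open subset of it. The functor $\Ext=\Ext^1$ is
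right exact in each variable, and
\[
\langle[M],[N]\rangle=\dim\Hom(M,N)-\dim\Ext(M,N),\quad
\Ext(M,N)^*\cong\Hom(N,\tau M),
\]
where $\tau$ is the Auslander--Reiten translate.

A \emph{brick} is a module $Y$ with $\End Y=\mathbb C$, and then $[Y]$
is a \emph{Schur root}. The root is \emph{real} if $q=1$ and
\emph{isotropic} if $q=0$. A brick with $q=1$ is \emph{exceptional}. It
has a dense orbit, so it is determined by its dimension vector.

Let $\ext(u,v)$ be the least value of $\dim\Ext(M,N)$ on
$\Rep(u)\times\Rep(v)$. We write $u\hookrightarrow v$ if a generic
module of dimension $v$ (equivalently, every one) has a submodule of
dimension $u$. We shall use the following results.

\smallskip
(F1) \cite[Theorems 3.3, 5.4]{sch92}. One has $u\hookrightarrow u+v$ if
and only if $\ext(u,v)=0$; in that case $\langle u,v\rangle\ge0$.
Moreover,
\begin{equation}\label{eq:sch}
\ext(u,v)=\max_{u'\hookrightarrow u}\bigl(-\langle u',v\rangle\bigr)
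=\max_{v'\hookrightarrow v}\bigl(-\langle u,v-v'\rangle\bigr).
\end{equation}

(F2) \cite{kac82}, \cite[Theorem 3.8]{sch92}. Each dimension vector is,
uniquely up to order, a sum of Schur roots $\beta_i$ with
$\ext(\beta_i,\beta_j)=0$ for $i\ne j$ (the canonical decomposition). A
generic module is a direct sum of bricks of these dimensions, with no
$\Ext$ between different summands. A real or isotropic Schur root
satisfies $\ext(\beta,\beta)=0$.

(F3) \cite[Lemma 4.1]{hr82}. If $Y,Y'$ are indecomposable and
$\Ext(Y',Y)=0$, every nonzero map $Y\to Y'$ is injective or surjective.

(F4) \cite{gl91,sch91}. Let $X$ be exceptional. The category $X^\perp$
of all $N$ with $\Hom(X,N)=\Ext(X,N)=0$ is closed under kernels,
cokernels and extensions. It is equivalent to the category of modules
over a quiver $Q'$ without oriented cycles which has $|Q_0|-1$ vertices.
\smallskip

By \eqref{eq:sch}, $\ext$ is homogeneous and subadditive in each
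variable, and
$|\ext(u,v)-\ext(u,v_1)|\le C|u|\,|v-v_1|$, with a similar bound in $u$.
So it extends by homogeneity and continuity to
$\mathbb R_+^{Q_0}\times\mathbb R_+^{Q_0}$, where
$\mathbb R_+=[0,\infty)$. The first formula in \eqref{eq:sch} remains
true for real $v$, and the second for real $u$. We write $u\perp v$ if
$\ext(u,v)=\langle u,v\rangle=0$.

\begin{definition}
A vector $d\in\mathbb R_+^{Q_0}$ is called tame if
\begin{equation}\label{eq:tame}
d=c_1\beta_1+\dots+c_r\beta_r,\qquad r\ge0,\quad c_j>0,
\end{equation}
where the $\beta_j$ are distinct Schur roots and
$\ext(\beta_i,\beta_j)=0$ for all $i,j$.
\end{definition}

By (F2), the condition for $i=j$ says that $\beta_j$ is real or
isotropic. Subadditivity and (F2) show that an \emph{integer} vector $d$
is tame if and only if $\ext(d,d)=0$. This can be tested by the
algorithm of \cite{dw02}.

To handle irrational $d$, let $R(d)$ be the smallest subspace defined
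over $\mathbb Q$ which contains $d$. A rational linear functional which
vanishes at $d$ vanishes on $R(d)$. Thus
\begin{equation}\label{eq:sign}
\text{a rational linear functional has constant sign near $d$ in $R(d)$.}
\end{equation}
An \emph{approximating sequence} for $d$ consists of rational vectors
$d_k\in R(d)\cap\mathbb R_+^{Q_0}$ with $d_k\to d$, integers
$m_k\to\infty$ with $m_kd_k$ integral, and generic modules $M_k$ of
dimension $m_kd_k$. Summands of $M_k$ are always understood to be
indecomposable.

\begin{lemma}\label{lem:bounded}
Suppose that, for infinitely many $k$, the dimension vectors of the
summands of $M_k$ lie in a fixed finite set on which $q\ge0$. Then $d$
is tame.
\end{lemma}

\begin{proof}
Along a subsequence the set of these vectors is constant. By (F2),
$\ext$ vanishes on all pairs from it. The cone it generates is closed
and contains the $d_k$.
\end{proof}

The next statement is essentially known, cf.\ \cite{ipt12}.

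\begin{proposition}\label{prop:affine}
On a Dynkin or extended Dynkin quiver every $d\in\mathbb R_+^{Q_0}$ is
tame.
\end{proposition}

\begin{proof}
Here $q\ge0$, and in the Dynkin case there are finitely many roots. In
the extended case let $\delta$ be the minimal imaginary root and
$\df=\langle\delta,\cdot\rangle$. There are finitely many roots modulo
$\delta$, and Schur roots with $\df=0$ are at most $\delta$.

If Lemma~\ref{lem:bounded} does not apply, $M_k$ has a summand of
dimension $y=m\delta+O(1)$ with $m\to\infty$ and $\df y\ne0$. Let
$z=m'\delta+O(1)$ be the dimension of any summand with $\df z\ne0$. The
numbers $\langle y,z\rangle$ and $\langle z,y\rangle$ are non-negative
and have bounded sum, so $m\df z-m'\df y$ is bounded. Hence $\df z$ has
the sign of $\df y$, and $m'\to\infty$ uniformly. It follows that
$0\ne\df d_k\to0$, contrary to \eqref{eq:sign}.
\end{proof}

\begin{lemma}\label{lem:pair}
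Let $Y,Y'$ be bricks with $\Ext(Y',Y)=0$ and $\Hom(Y,Y')\ne0$. Then the
one of smaller dimension is exceptional, and
$\dim\Hom(Y,Y')\le\max(\dim Y,\dim Y')$.
\end{lemma}

\begin{proof}
If $\dim Y\le\dim Y'$, all nonzero maps $Y\to Y'$ are injective by (F3).
Evaluation at a nonzero vector gives the bound, and $\Ext(Y,Y)$ is a
quotient of $\Ext(Y',Y)$. The other case is dual.
\end{proof}

Let $X$ be exceptional and $x=[X]$. By (F4) we identify
$\mathbb R^{Q_0'}$, together with its Euler form, with the hyperplane
$\langle x,\cdot\rangle=0$. Put $\bar v=v-\langle x,v\rangle x$. On this
hyperplane $\langle v,\cdot\rangle=\langle\bar v,\cdot\rangle$. We say
that $X$ \emph{generates} $Y$ if $Y$ is a quotient of some $X^m$. This
is a partial order on isomorphism classes of bricks: if $X$ and $Y$
generate each other, some composite $X\to Y\to X$ is nonzero, and so
$X\cong Y$.

\begin{lemma}\label{lem:red}
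Let $\mathcal Y$ be the class of bricks $Y$ with
$\Ext(X,Y)=\Ext(Y,X)=0$.

\textup{(a)} The members of $\mathcal Y$ generated by $X$ are
exceptional, and there are finitely many of them up to isomorphism.

\textup{(b)} For any other $Y\in\mathcal Y$, with $y=[Y]$, there is a
brick $\bar Y\in X^\perp$ of dimension $\bar y$, and
\[
y=\bar y+\max(0,-\langle\bar y,x\rangle)\,x,\qquad q(y)=q(\bar y).
\]
For two such bricks, $\Ext(Y,Y')=0$ implies $\Ext(\bar Y,\bar Y')=0$.
\end{lemma}

\begin{proof}
(a) For two such members, $\Ext(Y,Y')$ is a quotient of $\Ext(Y,X^m)=0$.
A module without self-extensions has at most $|Q_0|$ non-isomorphic
indecomposable summands.

(b) Let $h=\dim\Hom(X,Y)=\langle x,y\rangle$, and let $Z$ be the cone of
the evaluation map $f\colon X^h\to Y$ in the derived category. There are
no nonzero maps from shifts of $X$ to $Z$, so $\End Z=\Hom(Y,Z)$. This
is a quotient of $\End Y=\mathbb C$, because $\Ext(Y,X)=0$. But
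$Z\cong\operatorname{coker}f\oplus(\ker f)[1]$, and
$\operatorname{coker}f\ne0$. Hence $f$ is injective and
$\bar Y=\operatorname{coker}f$ is a brick in $X^\perp$. The space
$\Ext(\bar Y,\bar Y')=\Ext(Y,\bar Y')$ is a quotient of $\Ext(Y,Y')$.

Finally, $\langle\bar y,x\rangle+h=\dim\Hom(Y,X)\ge0$. If $h>0$, then
$X$ is a proper submodule of the brick $Y$, so $\Hom(Y,X)=0$. Both
formulas follow.
\end{proof}

\section{Stable modules and tameness}
Let $\theta$ be a real linear functional, and write $\theta(N)$ for
$\theta([N])$. A module $N$ is \emph{$\theta$-semistable} if
$\theta(N)=0$ and $\theta\le0$ on its submodules. It is
\emph{$\theta$-stable} if in addition $N\ne0$ and $\theta<0$ on nonzero
proper submodules. The semistable modules form an abelian category whose
simple objects are the stable ones. A dimension vector is called
(semi)stable if some module, and then a generic module, of that
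dimension is. By \eqref{eq:sch}, for integer $v$ the relation $u\perp v$
means that $v$ is $\langle u,\cdot\rangle$-semistable. For integer $u$
it means that $u$ is $-\langle\cdot,v\rangle$-semistable.

Given a $\theta$-semistable $v$, choose a minimal nonzero
$s_1\hookrightarrow v$ with $\theta(s_1)=0$, and repeat with $v-s_1$. We
obtain
\begin{equation}\label{eq:chain}
v=s_1+\dots+s_r,\qquad s_i\hookrightarrow s_i+\dots+s_r,
\end{equation}
with $\theta$-stable $s_i$. We call this a \emph{$\theta$-chain} of $v$;
it is an ordered form of the stable decomposition of \cite{dw11}. Its
partial sums satisfy $s_1+\dots+s_i\hookrightarrow v$, which gives the
following property.

\smallskip
$(*)$ If $\theta$ is a positive combination of functionals for each of
which $v$ is semistable, then each $s_i$ is semistable for each of them.
\smallskip

Part (b) of the next lemma is a case of the reduction used in
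\cite{asa21}.

\begin{lemma}\label{lem:perp}
Let $X$ be exceptional. Let $I$ range over the nonzero quotients of $X$,
and $J$ over the nonzero submodules of $\tau X$.

\textup{(a)} If $\Ext(M,X)=\Ext(X,M)=0$, then
$\langle[M],[I]\rangle\ge0$ and $\langle[M],[J]\rangle\le0$. The first
inequality is strict if $X$ is a quotient of $M$, and the second is
strict if $X$ embeds in $M$.

\textup{(b)} If $\theta(I)>0$ and $\theta(J)<0$ for all $I,J$, then the
$\theta$-stable modules are exactly the $\theta$-stable objects of
$X^\perp$.
\end{lemma}

\begin{proof}
(a) We have $\Ext(M,I)=0$ and $\Hom(M,J)\subset\Hom(M,\tau X)=0$. If $X$
is a quotient of $M$, then $\Hom(M,I)\ne0$. If $X\subset M$, then
$\Ext(M,J)$ maps onto $\Ext(X,J)\cong\Hom(J,\tau X)^*\ne0$.

(b) A semistable $N$ has $\Hom(X,N)=\Hom(N,\tau X)=0$, so it lies in
$X^\perp$. Conversely, let $N$ be stable in $X^\perp$, and let the
submodule $N'\subset N$ maximize $\theta$. Then $\theta\ge0$ on the
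quotients of $N'$, so $\Hom(N',\tau X)=0$. Also $\Hom(X,N')=0$. Thus
$N'\in X^\perp$, whence $N'=0$ or $N'=N$.
\end{proof}

If $\langle u,v\rangle=0$, the standard map
$\bigoplus_i\Hom(M_i,N_i)\to\bigoplus_a\Hom(M_{ta},N_{ha})$, with kernel
$\Hom(M,N)$ and cokernel $\Ext(M,N)$, is square for $M\in\Rep(u)$,
$N\in\Rep(v)$. Let $c_N(M)$ be its determinant, and put
$\sigma=-\langle\cdot,v\rangle$.

\smallskip
(F5) The functions $c_N$, $N\in\Rep(v)$, span the semi-invariants of
weight $\sigma$ on $\Rep(u)$ \cite{dw00}. If $u$ is $\sigma$-stable, the
semi-invariants of weights $m\sigma$, $m\ge0$, form the homogeneous
coordinate ring of a projective variety of dimension $1-q(u)$
\cite{kin94}.

\begin{lemma}\label{lem:dual}
Suppose that the terms of \eqref{eq:chain} are real or isotropic Schur
roots. If $\gamma$ is stable for $\sigma=-\langle\cdot,v\rangle$ and
$\langle\gamma,s_i\rangle=0$ for all $i$, then $q(\gamma)\ge0$.
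\end{lemma}

\begin{proof}
Suppose $q(\gamma)<0$, and let $G$ be a $\sigma$-stable module of
dimension $\gamma$. If $u\hookrightarrow k\gamma$ and $\sigma(u)=0$,
then $u$ is the dimension of a semistable submodule of $G^k$, so
$u=j\gamma$. By (F1), $j(k-j)q(\gamma)\ge0$, so $j=0$ or $j=k$. Hence
every $k\gamma$ is $\sigma$-stable.

By (F1) and homogeneity, $ms_i\hookrightarrow m(s_i+\dots+s_r)$, and by
(F2), $s_i\hookrightarrow ms_i$. So every module of dimension $mv$ has a
filtration whose factors have dimensions among the $s_i$. On
$\Rep(k\gamma)$ the matrix defining $c_N$ is then block triangular with
square blocks. By (F5), all semi-invariants of weights $m\sigma$ are
therefore polynomials in the $c_S$, $S\in\Rep(s_i)$, $1\le i\le r$.

The orbit of a brick in $\Rep(s_i)$ has codimension $1-q(s_i)\le1$.
Hence there is an affine line in $\Rep(s_i)$ such that the orbits
meeting it form a dense set. The function $c_S$ changes by a scalar
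along an orbit, and it is a polynomial in $S$ of degree at most
$k|\gamma||s_i|$. So the $c_S$, $S\in\Rep(s_i)$, span a space of
dimension at most $k|\gamma||s_i|+1$. Comparing transcendence degrees,
we get $1-k^2q(\gamma)\le k|\gamma||v|+r$. This fails for large $k$.
\end{proof}

\begin{theorem}\label{th:crit}
Let $d\in\mathbb R_+^{Q_0}$ and $\theta=\langle d,\cdot\rangle$. Suppose
that

\textup{(i)} $q(s)\ge0$ for every $\theta$-stable dimension vector $s$;

\textup{(ii)} every $v\in\mathbb R_+^{Q_0}$ with $d\perp v$ is a
non-negative combination of $\theta$-stable dimension vectors.

\noindent Then $d$ is tame.
\end{theorem}

\begin{proof}
We use induction on $|Q_0|$. Assume $d\ne0$ and fix an approximating
sequence. There are two cases.

1. \emph{Some exceptional $X$ is a summand of infinitely many $M_k$.}
Pass to these $k$. If $X$ generates another brick which is a summand of
infinitely many $M_k$, replace $X$ by it and pass to a subsequence
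again. By Lemma~\ref{lem:red}(a) this process stops, and we may assume
that $X$ generates no summand of $M_k$ other than $X$.

Apply Lemma~\ref{lem:red}(b) to the other summands. The resulting
vectors $\bar y$ form the canonical decomposition of $m_k\bar d_k$ over
$Q'$. In particular $\bar d\in\mathbb R_+^{Q_0'}$. Note also that
$\bar d_k\in R(\bar d)$ and $\langle x,d\rangle\ge0$.

By Lemma~\ref{lem:perp} with $M=M_k$, the functional
$\langle d_k,\cdot\rangle$ has the same stable modules over $Q$ and over
$Q'$. By \eqref{eq:sign} the same is true for $\theta$. So (i) holds for
$(Q',\bar d)$. Let $v\in\mathbb R_+^{Q_0'}$ satisfy $\bar d\perp v$ over
$Q'$. Then $\bar d\perp v$ and $x\perp v$ over $Q$, and subadditivity
gives $d\perp v$. So (ii) holds for $(Q',\bar d)$ as well.

By induction, $\bar d=\sum c_j\beta_j$ is tame over $Q'$. The span of
the $\beta_j$ contains $R(\bar d)$, so for large $k$ the vector
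$\bar d_k$ is a positive rational combination of the $\beta_j$. Then
$\ext(\bar d_k,\bar d_k)=0$ over $Q'$. Hence the canonical decomposition
of $pm_k\bar d_k$ is that of $m_k\bar d_k$ repeated $p$ times. For
suitable $p$ it consists of the $\beta_j$, by uniqueness. Thus each
$\bar y$ is one of the $\beta_j$. The formulas of
Lemma~\ref{lem:red}(b) now show that Lemma~\ref{lem:bounded} applies.

2. \emph{There is no such $X$.} Then the least dimension
$\ell_k\le\infty$ of an exceptional summand of $M_k$ tends to infinity.
Lemma~\ref{lem:pair} gives
\[
\dim\End M_k\le\dim M_k+(\dim M_k)^2/\ell_k=o(m_k^2).
\]
We use a real analogue of Schofield's canonical weight \cite{sch92}. Let
$w$ be the unique vector supported on $\supp d$ such that
\begin{equation}\label{eq:w}
\langle u,w\rangle=\langle u,d\rangle-\langle d,u\rangle
\quad\text{whenever }\supp u\subset\supp d.
\end{equation}
For a submodule $N\subset M_k$ put $u=[N]$ and $u'=[M_k/N]$. By (F1),
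\[
\langle u,m_kd_k\rangle-\langle m_kd_k,u\rangle
=\langle u,u'\rangle-\langle u',u\rangle
\ge-\dim\Hom(M_k/N,N)\ge-\dim\End M_k .
\]
Therefore, uniformly in $N\subset M_k$,
\begin{equation}\label{eq:almost}
\langle[N],w\rangle\ge-o(m_k).
\end{equation}

We claim that $w\ge0$. If not, choose $i$ with $w_i<0$ such that
$w_j\ge0$ at all other vertices reachable from $i$. Let $N$ be generated
by the whole space of $M_k$ at $i$. Then
\[
\langle u,w\rangle=\sum_jw_j\Bigl(u_j-\sum_{ha=j}u_{ta}\Bigr)
\le w_i\,m_k(d_k)_i,
\]
contrary to \eqref{eq:almost}. Now \eqref{eq:sch} and \eqref{eq:almost}
give $\ext(d,w)=0$. Since $\langle d,w\rangle=0$, we have $d\perp w$.

By (ii), $w$ is a combination of $\theta$-stable vectors
$t_1,\dots,t_p$. Put $v=t_1+\dots+t_p$ and
$\sigma=-\langle\cdot,v\rangle$, and take a $\theta$-chain
\eqref{eq:chain} of $v$. By (i), its terms $s_i$ are real or isotropic
Schur roots. By \eqref{eq:sign}, $d$ is a positive combination of
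dimension vectors $u\in R(d)$ such that $u\perp t_i$ for all $i$. Take a
$\sigma$-chain of each of these vectors, and let
$\gamma_1,\dots,\gamma_m$ be the distinct terms which occur. Then
\[
d=c_1\gamma_1+\dots+c_m\gamma_m,\qquad c_j>0,\qquad\gamma_j\perp v.
\]
Property $(*)$ for the $\sigma$-chains gives
$\langle\gamma_j,t_i\rangle=0$, and so $\langle\gamma_j,w\rangle=0$.
Property $(*)$ for the $\theta$-chain gives
$\langle\gamma_j,s_i\rangle=0$.

Choose $\sigma$-stable modules $G_j$ of dimensions $\gamma_j$. Let
$\Delta$ be the quiver with
$b_{ij}=\dim\Ext(G_i,G_j)=\delta_{ij}-\langle\gamma_i,\gamma_j\rangle$
arrows from $i$ to $j$. By \eqref{eq:w}, the equality
$\langle\gamma_j,w\rangle=0$ reads
\begin{equation}\label{eq:balance}
\sum_ib_{ji}c_i=\sum_ib_{ij}c_i .
\end{equation}
So the flow $b_{ij}c_ic_j$ is conserved at each vertex. Consequently
every connected component $Z$ of $\Delta$ is strongly connected.

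Suppose that $Z$ is neither a vertex without arrows nor an oriented
cycle (a loop counts as a cycle). Then the Perron eigenvalue of
$(b_{ij})_{i,j\in Z}$ exceeds $1$. So there is
$u=\sum_{j\in Z}n_j\gamma_j$, with positive integers $n_j$, such that
$\langle\gamma_j,u\rangle<0$ for all $j\in Z$. The first term $\gamma$
of a $\sigma$-chain of $u$ is the dimension of a semistable submodule of
$\bigoplus G_j^{n_j}$. Hence it is a non-negative combination of the
$\gamma_j$, $j\in Z$. By (F1),
$q(\gamma)=\langle\gamma,u\rangle-\langle\gamma,u-\gamma\rangle<0$,
contrary to Lemma~\ref{lem:dual}.

Now let $Z$ be a cycle of length at least $2$, and write
$\gamma_J=\sum_{j\in J}\gamma_j$. For a nonempty proper subset
$J\subset Z$ we have $\langle\gamma_J,\gamma_Z-\gamma_J\rangle<0$, so
$\gamma_J\not\hookrightarrow\gamma_Z$. Thus $\gamma_Z$ is
$\sigma$-stable. Also
$\langle\gamma_Z,\gamma_j\rangle=\langle\gamma_j,\gamma_Z\rangle=0$ for
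all $j$. By \eqref{eq:balance}, $c_{j-1}=c_{j+1}$ along the cycle.
Hence, after $(\min_{j\in Z}c_j)\gamma_Z$ is split off from $d$, the
vertices of $Z$ which still occur are pairwise non-adjacent.

In this way $d$ becomes a positive combination of $\sigma$-stable
vectors $\beta_j$ with $q(\beta_j)\ge0$ and
$\langle\beta_i,\beta_j\rangle=0$ for $i\ne j$. Non-isomorphic stable
modules have no homomorphisms, so $\ext(\beta_i,\beta_j)=0$ if
$\beta_i\ne\beta_j$. For equal vectors this holds by (F2). Thus $d$ is
tame.
\end{proof}

\section{Polynomial identities}
For a real functional $\theta(v)=\sum\theta_iv_i$, let $\Pi^\theta(Q)$
be the $*$-algebra generated by mutually orthogonal projections $e_i$
with sum $1$ and elements $x_a=e_{ha}x_ae_{ta}$, subject to
\begin{equation}\label{eq:moment}
\sum_a(x_a^*x_a-x_ax_a^*)=\sum_i\theta_ie_i .
\end{equation}
As an algebra it is the deformed preprojective algebra of \cite{cbh98}.

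A \emph{Hilbert module} is a Hilbert space $V$ with a unital
homomorphism $\Pi^\theta(Q)\to B(V)$, which need not preserve the
involution. Its \emph{submodules} are the subspaces invariant under the
$e_i$ and $x_a$; invariance under the $x_a^*$ is not required. Quotients
are taken by closed submodules. The ultrapower $V^\omega$ along a free
ultrafilter on $\mathbb N$ is again a Hilbert module.

\begin{definition}
A Hilbert module $V$ is called stable if

\textup{(a)} $\theta\le0$ on the finite-dimensional submodules of
$V^\omega$, and $\theta\ge0$ on its finite-dimensional quotients;

\textup{(b)} $\theta<0$ on the nonzero proper finite-dimensional
submodules of $V$, and $\theta>0$ on its nonzero proper
finite-dimensional quotients.
\end{definition}

\begin{lemma}\label{lem:irr}
Every irreducible $*$-representation of $\Pi^\theta(Q)$ is stable.
\end{lemma}

\begin{proof}
In any $*$-representation, let $P$ be the projection onto a
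finite-dimensional submodule $N$. Multiplying \eqref{eq:moment} by $P$
and taking the trace, as in \cite{kin94}, we get
$\theta(N)=-\sum_a\|Px_a(1-P)\|_2^2$. For a finite-dimensional quotient
$N$, let $P$ project onto the orthogonal complement of the kernel; then
$\theta(N)=\sum_a\|(1-P)x_aP\|_2^2$. In both cases $\theta(N)=0$ only if
$P$ commutes with the representation. Apply this to $V^\omega$ and $V$.
\end{proof}

Let $X$ be exceptional, with minimal projective resolution
$0\to P_1\to P_0\to X\to0$. Let $\mathbb CQ\to\Lambda$ be the universal
homomorphism which makes $P_1\to P_0$ invertible. The algebra $\Lambda$
is finite-dimensional and its modules form $X^\perp$. The equivalence in
(F4) is $N\mapsto eN$, where $e$ is an idempotent with
$\Lambda e\Lambda=\Lambda$ and $e\Lambda e\cong\mathbb CQ'$.

\smallskip
(F6) \cite[Theorems 0.2, 0.4, 0.7 and Corollary 9.6]{cb99}; see also
\cite[\S7]{cbhu18}. Let $\Pi'$ be the pushout of
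$\Lambda\leftarrow\mathbb CQ\to\Pi^\theta(Q)$ in the category of rings.
The isomorphism $e\Lambda e\cong\mathbb CQ'$ extends to
$e\Pi'e\cong\Pi^{\theta'}(Q')$, where $\theta'$ is the restriction of
$\theta$ to $\mathbb R^{Q_0'}$.

(F7) If $Q$ is extended Dynkin and $\theta(\delta)=0$, then
$\Pi=\Pi^\theta(Q)$ is a PI-algebra. Indeed, let $0$ be an extending
vertex. By \cite{cbh98}, $\Pi$ is prime and noetherian, and $e_0\Pi e_0$
is commutative. So $\Pi$ acts faithfully on the finitely generated
$e_0\Pi e_0$-module $\Pi e_0$.
\smallskip

The PI property passes to subalgebras, finite products, opposite
algebras and Morita equivalent algebras.

\begin{theorem}\label{th:pi}
Let $d$ be tame and $\theta=\langle d,\cdot\rangle$. Then the images of
$\Pi^\theta(Q)$ in all stable Hilbert modules satisfy a common
polynomial identity.
\end{theorem}

\begin{proof}
We use induction on $|Q_0|$. Let $Y_j$ be generic bricks of the
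dimensions $\beta_j$ in \eqref{eq:tame}. Call an exceptional module $X$
\emph{admissible} if $\Ext(X,Y_j)=\Ext(Y_j,X)=0$ for all $j$, $X$ embeds
in some $Y_j$, and $X$ generates no $Y_j\not\cong X$.

We first prove the theorem assuming that an admissible $X$ exists.
Modules of dimension at most $\dim X$ satisfy a standard identity, so
let $V$ be stable with $\dim V>\dim X$. Consider the bounded operator
\[
D_V\colon\Hom(P_0,V)\to\Hom(P_1,V).
\]
Its kernel is $\Hom(X,V)$. By Lemma~\ref{lem:perp}(a), $\theta\ge0$ on
the quotients of $X$, so $D_V$ is injective.

Suppose that $D_V$ is not surjective. Then its adjoint is not bounded
below, so the adjoint of $D_{V^\omega}=(D_V)^\omega$ has a nonzero
kernel. For projective $P$, the continuous dual of $\Hom(P,V^\omega)$ is
the space of continuous homomorphisms $V^\omega\to\nu P$, where $\nu$ is
the Nakayama functor. Since $\tau X=\ker(\nu P_1\to\nu P_0)$, we get a
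nonzero continuous homomorphism $V^\omega\to\tau X$. Its image has
$\theta<0$ by Lemma~\ref{lem:perp}(a), contrary to stability.

Thus $D_V$ has a bounded inverse. Hence $\mathbb CQ\to B(V)$ extends to
$\Lambda$, and we obtain a homomorphism $\Pi'\to B(V)$. By (F6), $eV$ is
a Hilbert module over $\Pi^{\theta'}(Q')$, and $(eV)^\omega=eV^\omega$.
A submodule $N$ of $eV$ corresponds to the $\Lambda$-submodule
$\Lambda N=\{\xi:e\Lambda\xi\subset N\}$ of $V$, and likewise for
$V^\omega$. This correspondence preserves closedness, finiteness of
dimension and of codimension, and the values of the functional. So $eV$
is stable. By Lemma~\ref{lem:red}(b), $\bar d$ is tame over $Q'$. By
induction the modules $eV$ satisfy a common identity, and by Morita
equivalence so do the modules $V$.

It remains to consider four cases.

1. \emph{Some $\beta_j$ is real.} Among the exceptional $Y_j$ choose one
which generates none of the others. It is admissible by
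Lemma~\ref{lem:red}(a).

In the other cases all $\beta_j$ are isotropic. Then
$\beta_i\perp\beta_j$ for all $i,j$ by Lemma~\ref{lem:pair}, so each
$\beta_j$ is $\theta$-semistable.

2. \emph{Some $\beta_j$, say $\beta_1$, is not $\theta$-stable.} Let
$s\ne\beta_1$ be the first term of a $\theta$-chain of $\beta_1$. By
$(*)$, $\beta_j\perp s$ for all $j$. A generic $Y_1$ has a submodule $X$
of dimension $s$, which is stable by the minimality of $s$. Since $Y_1$
is a brick, $\Hom(Y_1/X,X)=0$ and $\Ext(Y_1/X,X)\ne0$. Hence
$q(s)=-\langle\beta_1-s,s\rangle>0$. So $X$ is exceptional and does not
depend on the generic $Y_1$.

From $\ext(\beta_j,s)=0$ we get $\Ext(Y_j,X)=0$. Since $X$ embeds in a
generic module of dimension $\beta_1$ and $\ext(\beta_1,\beta_j)=0$, we
get $\Ext(X,Y_j)=0$. By Lemma~\ref{lem:red}(a), $X$ is admissible.

3. \emph{Some $\beta_j'=[\tau Y_j]$ is not $\theta$-stable.} The $Y_j$
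are not projective, so $\tau$ preserves $\Hom$ and $\Ext$ between them,
and $\langle\beta_j,u\rangle=-\langle u,\beta_j'\rangle$. Hence
$d'=\sum c_j\beta_j'$ is a tame vector of the opposite quiver
$Q^{\mathrm{op}}$, with isotropic terms, and its functional is
$-\theta$. Passing to the dual space turns stable Hilbert modules over
$\Pi^\theta(Q)$ into stable Hilbert modules over
$\Pi^{-\theta}(Q^{\mathrm{op}})\cong\Pi^\theta(Q)^{\mathrm{op}}$. Now
apply case~2 to $(Q^{\mathrm{op}},d')$.

4. \emph{All $\beta_j$ and $\beta_j'$ are $\theta$-stable.} Up to signs
of arrows, $\tau$ is a composite of reflection functors, so it takes
generic modules to generic modules. Thus $Y_j$ and $\tau Y_j$ are both
stable. Since $\Hom(Y_j,\tau Y_j)\cong\Ext(Y_j,Y_j)^*\ne0$, they are
isomorphic. Therefore
$\langle\beta_j,u\rangle+\langle u,\beta_j\rangle=0$ for all $u$. This
means that $\supp\beta_j$ is a connected component of $Q$ of extended
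Dynkin type, and that $\beta_j$ is a multiple of its root $\delta$. To
these components (F7) applies. On the other components $\theta=0$. A
stable $V$ which is nonzero on one of them has a one-dimensional
submodule with $\theta=0$, and so $\dim V=1$.
\end{proof}

\section{Traces}
In a $*$-representation of $\Pi^\theta(Q)$, relation \eqref{eq:moment}
gives $\|x_b\|^2\le|\theta_i|+\sum_{ha=i}\|x_a\|^2$ whenever $tb=i$.
Since there are no oriented cycles, the norms $\|x_a\|$ are bounded in
terms of $Q$ and $\max|\theta_i|$. So $\Pi^\theta(Q)$ has an enveloping
$C^*$-algebra, possibly zero (cf.\ \cite{hkkp26}).

\smallskip
(F8) \cite{kin94}. A $\theta$-stable module has an inner product, unique
up to a factor, which makes it an irreducible $*$-representation of
$\Pi^\theta(Q)$.
\smallskip

King treats integer, and hence rational, $\theta$. The real case
follows. Indeed, the inner products in question are the critical points
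of $\sum_a\|g_{ha}x_ag_{ta}^{-1}\|_2^2+\sum_i\theta_i\log\det g_i^*g_i$.
Modulo scalars this function is strictly convex along geodesics, and it
is proper for rational $\theta$. It is affine in $\theta$, and a real
$\theta$ is a convex combination of rational functionals for which the
module is stable.

Let $\mathcal M\subset B(\ell^2F_2)$ be the von Neumann algebra of the
free group on generators $U_1,U_2$, with trace $\tr$. Let $\mathcal M_0$
be the real space of its self-adjoint elements of trace zero.

\begin{lemma}\label{lem:free}
Each element of $\mathcal M_0$ equals $\sum_{j=1}^2(b_j-U_jb_jU_j^*)$
for some self-adjoint $b_j\in\mathcal M$.
\end{lemma}

\begin{proof}
By duality it suffices to show that $f\mapsto(f-U_j^*fU_j)_{j=1,2}$ is
bounded below on the self-adjoint $f\in L^1(\mathcal M)$ of trace zero.
Otherwise there are such $f_k$, of norm one, which are asymptotically
invariant under conjugation by $U_1,U_2$. The Mazur map
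$f\mapsto\hat f=\operatorname{sign}(f)|f|^{1/2}$ between the unit balls
of $L^1$ and $L^2$ is uniformly continuous in both directions
\cite{ric15}. So the unit vectors $\hat f_k$ are asymptotically
invariant too. The Murray--von Neumann inequality
$\|g-\tr g\|_2\le14\max_j\|[g,U_j]\|_2$ \cite{mvn43} shows that
$\hat f_k\to\pm1$ along a subsequence. Then $f_k\to\pm1$ in $L^1$,
contrary to $\tr f_k=0$.
\end{proof}

\begin{theorem}\label{th:traces}
Let $d\in\mathbb R_+^{Q_0}$ and $\theta=\langle d,\cdot\rangle$. If
$\Pi^\theta(Q)$ has no factor representation of type $\mathrm{II}_1$,
then conditions \textup{(i)} and \textup{(ii)} of
Theorem~\textup{\ref{th:crit}} hold.
\end{theorem}

\begin{proof}
An extreme tracial state generates a finite factor. So under our
assumption every extreme tracial state of the enveloping $C^*$-algebra,
or of a quotient of it, is the normalized trace of a finite-dimensional
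irreducible $*$-representation.

1. We prove (ii). Let $d\perp v$ and $|v|=1$. Choose dimension vectors
$v_k$ with $v_k/|v_k|\to v$, and generic modules $N_k$ of these
dimensions. Then $\theta(v_k)=o(|v_k|)$. By \eqref{eq:sch}, on
submodules of $N_k$ we have
$\theta\le\theta(v_k)+\ext(d,v_k)=o(|v_k|)$.

Refine the Harder--Narasimhan filtration of $N_k$ for the slope
$\theta/\dim$ to one with factors $S_{kj}$ which are stable for
$\theta-\mu_{kj}\dim$. The slopes $\mu_{kj}$ are non-increasing in $j$,
and $|\mu_{kj}|\le\max|\theta_i|$. The factors of positive slope make up
a submodule, so
\[
\sum_j|\mu_{kj}|\dim S_{kj}=o(|v_k|).
\]
Apply (F8) to each factor. On $\bigoplus_jS_{kj}$ we obtain uniformly
bounded matrices which satisfy \eqref{eq:moment} up to an error whose
normalized trace norm tends to zero. Their tracial ultraproduct gives a
tracial state $\varphi$ of the enveloping $C^*$-algebra with
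$\varphi(e_i)=v_i$.

The image of the set of tracial states under
$\varphi\mapsto(\varphi(e_i))$ is a compact convex subset of
$\mathbb R^{Q_0}$. It is the convex hull of its extreme points, and each
of these is the image of an extreme trace. By Lemma~\ref{lem:irr} such
an image is proportional to a $\theta$-stable dimension vector.

2. We prove (i). Suppose that $S$ is $\theta$-stable and $q([S])<0$, so
that $\dim\Ext(S,S)\ge2$. By (F8), regard $S$ as an irreducible
$*$-representation $s=(s_a)$ in a space $K=\bigoplus K_i$. We deform it
by Kuranishi's method, with coefficients in $\mathcal M$. Put
\[
\mathfrak g=\bigoplus_i\End K_i,\qquad
E=\bigoplus_a\Hom(K_{ta},K_{ha}),\qquad
\partial z=\sum_a[s_a^*,z_a]\quad(z\in E).
\]
For the Hilbert--Schmidt inner products, $\partial$ is up to sign the
adjoint of $h\mapsto([h,s_a])_a$, whose kernel is $\mathbb C$ and whose
cokernel is $\Ext(S,S)$. So $\partial$ maps $E$ onto the space
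$\mathfrak g_0\subset\mathfrak g$ of elements of trace zero, and
$\ker\partial$ contains orthonormal vectors $\xi_1,\xi_2$. Fix a right
inverse $\rho\colon\mathfrak g_0\to E$ of $\partial$, and extend
$\partial$ and $\rho$ to the tensor products with $\mathcal M$.

For $z\in E\otimes\mathcal M$ let $\mu(z)=\sum_a[z_a^*,z_a]$. For real
$\varepsilon$, self-adjoint $h\in\mathfrak g_0\otimes\mathcal M$ and
$y=(y_1,y_2)\in\mathcal M^2$, put
\[
z=\xi_1\otimes y_1+\xi_2\otimes y_2+\varepsilon\rho h,\qquad
F(\varepsilon,h,y)=2h+\mu(z).
\]
Since $\partial z=\varepsilon h$, we have
$\mu(s\otimes1+\varepsilon z)=\mu(s\otimes1)+\varepsilon^2F$. So every
zero of $F$ gives a solution $x_a=s_a\otimes1+\varepsilon z_a$ of
\eqref{eq:moment}.

The polynomial map $F$ takes values in
$(\mathfrak g_0\otimes\mathcal M)_{\mathrm{sa}}\oplus(1\otimes\mathcal M_0)$.
For $\varepsilon=0$ its second component is
$(\dim K)^{-1}\sum_j[y_j^*,y_j]$, which vanishes at $y=U=(U_1,U_2)$.
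Hence $F(0,h_0,U)=0$ for some $h_0$. The derivative of
$\sum_j[y_j^*,y_j]$ at $U$ in the direction $(U_jb_j)$, $b_j=b_j^*$, is
$2\sum_j(b_j-U_jb_jU_j^*)$. By Lemma~\ref{lem:free}, the map
$(\varepsilon,h,y)\mapsto(\varepsilon,F)$ has surjective derivative at
$(0,h_0,U)$. Such a map is open at that point \cite{gra50}. So $F$ has
zeros with $0\ne\varepsilon\to0$ and $(h,y)\to(h_0,U)$ in norm.

Let $\mathfrak A_\varepsilon\subset\End K\otimes\mathcal M$ be the
$C^*$-algebra generated by the $e_i\otimes1$ and the corresponding
$x_a$. It has a tracial state, hence an extreme one, and hence a
finite-dimensional representation. By Arveson's theorem this
representation extends to a unital completely positive map on
$B(K\otimes\ell^2F_2)$, which is a bimodule map over
$\mathfrak A_\varepsilon$. Composing it with the normalized trace, we
get a state $\varphi_\varepsilon$ which vanishes on all commutators with
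elements of $\mathfrak A_\varepsilon$.

Let $\varphi$ be a weak$^*$ limit point of the $\varphi_\varepsilon$. It
vanishes on commutators with $e_i\otimes1$, $s_a\otimes1$ and
$s_a^*\otimes1$, and so on commutators with $\End K\otimes1$. Thus
$\varphi$ is the product of the normalized trace of $\End K$ and a state
$\psi$ of $B(\ell^2F_2)$. Since
$\sum_a[s_a,\xi_{ja}^*]=-(\partial\xi_j)^*=0$, for $b\in B(\ell^2F_2)$
we have
\[
0=\varepsilon^{-1}\varphi_\varepsilon\Bigl(\sum_a[x_a,\xi_{ja}^*\otimes b]\Bigr)
=\varphi_\varepsilon\Bigl(\sum_a[z_a,\xi_{ja}^*\otimes b]\Bigr).
\]
In the limit the right-hand side becomes $\psi([U_j,b])/\dim K$. So
$\psi$ restricts to an invariant mean on $\ell^\infty(F_2)$, which is
impossible.
\end{proof}

\section{Irreducible representations}
Orient a star-shaped graph $\Gamma$ towards its root, and put
$d=(\chi,\lambda)$ and $\theta=\langle d,\cdot\rangle$. We need a
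variant of the correspondence with locally scalar representations
\cite{kps05,kr05}.

Take a $*$-representation $V$ of $\Pi^\theta(\Gamma)$, and let $H$ be
its space at the root. On one branch, omitting the index $l$, we have
maps $x_j\colon V_j\to V_{j+1}$, $1\le j\le k$, with $V_{k+1}=H$. Put
$B_0=0$ on $V_1$ and $B_j=\alpha_j-x_jx_j^*$ on $V_{j+1}$. Then
\eqref{eq:moment} becomes
\[
x_j^*x_j=\alpha_j-B_{j-1},\qquad\sum_{l=1}^nB_{k_l}^{(l)}=\lambda I .
\]
By induction, $\spec B_j\subset\{\alpha_0,\dots,\alpha_j\}$, and the
isometry $x_j(x_j^*x_j)^{-1/2}$ identifies $B_{j-1}$ with the
restriction of $B_j$ to $\ker(B_j-\alpha_j)^\perp$. So the operators
$A_l=B_{k_l}^{(l)}$ satisfy \eqref{eq:sum}. Under these identifications
$V_j$ is the spectral subspace of $A_l$ for
$\{\alpha_0,\dots,\alpha_{j-1}\}$, and $x_j$ is the restriction of
$|\alpha_j-A_l|^{1/2}$. Conversely, these formulas turn any solution of
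\eqref{eq:sum} into a $*$-representation of $\Pi^\theta(\Gamma)$.

Let $\mathcal N$ be the von Neumann algebra generated by the $A_l$. The
one generated by $\Pi^\theta(\Gamma)$ contains the isometries above. It
is therefore $p\,M_m(\mathcal N)\,p$, where $m$ is the number of
vertices and $p$ is a diagonal projection with one entry equal to $I$.
So the correspondence preserves irreducibility, factoriality and type,
and $\dim H\le\dim V\le m\dim H$.

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\mathcal A=\mathcal A_{\Gamma,\chi,\lambda}$ for an arbitrary
star-shaped graph $\Gamma$, and let $d=(\chi,\lambda)$. Alternatively,
let $\mathcal A=\Pi^{\langle d,\cdot\rangle}(Q)$ for an arbitrary quiver
$Q$ without oriented cycles and $d\in\mathbb R_+^{Q_0}$. The following
conditions are equivalent.
\begin{enumerate}
\item The vector $d$ is tame.
\item The irreducible $*$-representations of $\mathcal A$ have bounded
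finite dimension.
\item Every irreducible $*$-representation of $\mathcal A$ is
finite-dimensional.
\item Every factor representation of $\mathcal A$ is of type
$\mathrm I$.
\item $\mathcal A$ has no factor representation of type $\mathrm{II}_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $\Pi^{\langle d,\cdot\rangle}(Q)$. Assume (1). By
Lemma~\ref{lem:irr} and Theorem~\ref{th:pi}, all irreducible
$*$-representations $V$ satisfy a common multilinear identity, of degree
$N$ say. It passes to the strong closure $B(V)$, so $\dim V\le N/2$.
This is (2), which implies (3). A $C^*$-algebra satisfying (3) is
liminal, hence of type~I. So (3) implies (4), which implies (5).
Finally, (5) implies (1) by Theorems~\ref{th:traces} and~\ref{th:crit}.
\end{proof}

Together with Proposition~\ref{prop:affine}, this gives the main theorem
of \cite{ost05a}.

The theorem also covers \eqref{eq:moment} with an arbitrary real
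$\theta$. Define $d_i,b_i\ge0$ recursively by $d_ib_i=0$ and
$d_i-b_i=\theta_i+\sum_{ha=i}d_{ta}$. By induction,
$\sum_{ta=i}x_a^*x_a\le(d_i-b_i)e_i$ in any $*$-representation. Thus
$e_i=0$ whenever $b_i>0$, and after deleting these vertices we have
$\theta=\langle d,\cdot\rangle$.

\begin{corollary}
If $d$ has a decomposition \eqref{eq:tame} in which all $\beta_j$ are
real, then $\mathcal A$ has exactly $|Q_0|-r$ irreducible
$*$-representations up to unitary equivalence. The algebra $\mathcal A$
has no nonzero $*$-representation if and only if $d$ has such a
decomposition with $r=|Q_0|$.
\end{corollary}

\begin{proof}
If $d$ is not tame, a representation exists by Theorem~\ref{th:main}.
Let $d$ be tame. By the theorem, Lemma~\ref{lem:irr} and (F8), the
irreducible $*$-representations correspond bijectively to the
$\theta$-stable modules.

If some $\beta_j$ is real, choose $X$ as in case~1 of
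Theorem~\ref{th:pi}. By Lemma~\ref{lem:perp}, passing to $(Q',\bar d)$
does not change the stable modules. By Lemma~\ref{lem:red}, it removes
one vertex and one real term, while the other terms stay distinct and
keep their type. Repeat until no real term is left. If an isotropic term
remains, it is semistable, so a stable module exists. Otherwise the
functional is zero, and the stable modules are the $|Q_0|-r$ simple
ones.
\end{proof}

\begin{corollary}\label{cor:form}
Let $\Gamma$ be star-shaped and $d=(\chi,\lambda)$. Suppose that
$q(d)\le0$. Then \eqref{eq:sum} has a solution generating a
$\mathrm{II}_1$ factor if and only if $d$ is not proportional to an
isotropic Schur root.
\end{corollary}

\begin{proof}
A multiple of an isotropic Schur root is tame. Conversely, let $d$ be
tame. All $\langle\beta_i,\beta_j\rangle$ are non-negative, so they all
vanish. Some element of the Weyl group takes $\beta_1$ to a multiple of
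the root $\delta$ of an extended Dynkin subgraph
\cite[Proposition~5.7]{kac90}. It takes $\beta_j$ to a positive
isotropic root $\beta$ with
$\langle\delta,\beta\rangle+\langle\beta,\delta\rangle=0$. So $\beta$
vanishes at the outside neighbours of the subgraph. Its support is
connected and contains the root vertex, so it lies in the subgraph.
Hence $\beta$ is a multiple of $\delta$, and all $\beta_j$ are
proportional.
\end{proof}

For instance, let $\Gamma$ be neither Dynkin nor extended Dynkin. Its
special characters satisfy $q(d)=0$, and they are eigenvectors of a
unimodular integer matrix with a positive eigenvalue different from $1$
\cite[\S3]{ost05b}. So they are not proportional to integer vectors, and
each of them admits a $\mathrm{II}_1$ factor representation.

For integer data the criterion is a question of linear algebra.

\begin{corollary}
Let $\lambda$ and all $\alpha_j^{(l)}\le\lambda$ be integers. Take two
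generic $n$-tuples of flags in $\mathbb C^\lambda$, the $l$-th flag
having dimensions $\alpha_1^{(l)},\dots,\alpha_{k_l}^{(l)}$. All
irreducible solutions of \eqref{eq:sum} are finite-dimensional if and
only if the linear maps carrying the first tuple into the second form a
space of dimension $q(\chi,\lambda)$.
\end{corollary}

\begin{proof}
This space has dimension $q(d)+\ext(d,d)$.
\end{proof}

As an example, consider two relations between five projections,
\[
P_1+P_2+2P_3+3P_4+3P_5=4I,\qquad P_1+P_2+P_3+2P_4+3P_5=4I.
\]
They have the same graph, and $q(d)=0$ for both.

For the first, a tuple consists of two lines, a plane and two
hyperplanes in $\mathbb C^4$. The span $L$ of the lines contains two
more lines, cut out by the hyperplanes. For two generic tuples the
cross-ratios differ, so any map between them vanishes on $L$. The plane
is the graph of an isomorphism from $L$ onto the intersection of the
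hyperplanes, so the map is zero. Hence the irreducible solutions of the
first relation have bounded dimension.

For the second, there is a nonzero map which kills the three lines and
takes values in the intersection of the plane and the hyperplane. Hence
the second relation has a solution generating a $\mathrm{II}_1$ factor.

\end{document}
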